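\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dr}{\mathrm{dr}\,}
\newcommand{\sa}{\mathrm{sa}}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newenvironment{ntheorem}{\noindent{\sc Theorem:} \it}{\par}
\newenvironment{nlemma}{\noindent{\sc Lemma:} \it}{\par}
\newenvironment{nprop}{\noindent{\sc Proposition:} \it}{\par}
\newenvironment{ndefn}{\noindent{\sc Definition:} \it}{\par}
\newenvironment{ncor}{\noindent{\sc Corollary:} \it}{\par}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}}{\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title[Tracial rank zero without traces]{Tracial rank zero without traces:\\ a short proof of a theorem of Winter}
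\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winter proved that a separable simple unital $\Zh$-stable $C^{*}$-algebra of real rank zero and finite decomposition rank is tracially AF. We give a short proof which uses no traces, no $K$-theory and no comparison theorem. Its main point is that, after tensoring with $\Zh$, an almost unital $n$-decomposable map dominates a fixed multiple of a large $*$-homomorphism. One further paragraph yields Winter's later extension to locally finite decomposition rank.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Lin \cite{L2}, ordered $K$-theory classifies the separable simple unital nuclear $C^{*}$-algebras which are tracially AF and satisfy the UCT. One therefore wants to recognize tracially AF algebras from abstract properties. Winter showed in \cite{W1} that real rank zero and finite decomposition rank suffice if the extremal traces form a compact zero-dimensional space. In \cite{W2}, Theorem 4.1, he replaced the condition on traces by absorption of the Jiang--Su algebra $\Zh$. That theorem is the subject of this note.

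The proof in \cite{W2} has two halves. The first produces an almost central finite-dimensional corner of trace at least $1/(5(n+1))$, where $n$ is the decomposition rank. It uses a trace computation in dimension drop algebras, a norm approximation of order zero maps by discrete ones, and two chains of estimates. The second and longer half raises the trace to nearly $1$. It uses comparison of projections by traces, density of $K_{0}$ in the affine functions on the trace simplex, semiprojectivity and auxiliary matrix embeddings. Later papers obtain stronger statements by longer arguments. Locally finite decomposition rank is enough by \cite{W3}, and $\Zh$-stability is automatic for infinite-dimensional simple unital algebras of finite decomposition rank by \cite{W4}. A recent preprint of Lin (\cite{L3}, Theorem 1.2) assumes only finiteness and nuclearity in place of finite decomposition rank; it rests on an extensive theory of tracial approximation by cones. None of these results is used here.

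Our proof replaces the first half by an order relation: after tensoring with $\Zh$, an $n$-decomposable map $\varphi$ admits a $*$-homomorphism $\sigma$ with large support such that $4(n+1)\varphi-\sigma$ is completely positive (Proposition \ref{domination}). We do not approximate $\varphi$ at all. The one norm estimate we need comes from evaluating this relation on a $2\times2$ matrix. The second half is replaced by counting. After $N$ repetitions, $N$ copies of the remaining projection fit into $m$ copies of the unit, and $m$ does not depend on $N$. Since $N$ is at our disposal, one more tensor factor $\Zh$ makes the remainder as small as required, and no comparison theorem is needed. All we use about $\Zh$ is that it is simple, unital, infinite-dimensional and isomorphic to its infinite tensor power.

Several ideas are borrowed. Separating the $n+1$ summands of $\varphi$ by orthogonal elements of $\Zh$, and discarding their small spectral values, is Winter's idea from \cite{W2}. Repeating the construction in the complementary corner is described in \cite{W3}, 3.2, where progress is measured by traces. Moving projections around by matrix units, as in Lemma \ref{projections}, is the device behind \cite{W1}, Lemma 2.4. The inequalities ending the proof of Lemma \ref{comparison} are due to R{\o}rdam (\cite{R}, Lemma 4.3), in the form of \cite{RR}, Lemma 6.1(i). The estimate in \ref{defect} is a variant of the usual multiplicative domain argument, cf.\ \cite{KW}, Section 3. What we add is the domination argument and the elimination of traces and comparison theory.

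The proof is complete at the end of Section 4. Section 5 shows that it also gives the main theorem of \cite{W3}.

\section{Decomposition rank, real rank zero and tracial rank zero}

This section fixes terminology and lists the results which we quote. We abbreviate `completely positive (contractive)' to c.p.(c.). Tensor products are minimal, and $C$ is always identified with $C\otimes\be_{\Zh}\subset C\otimes\Zh$.

\bn\label{d-dr}
\begin{ndefn} {\rm (\cite{KW})}
Let $F$ be a finite-dimensional $C^{*}$-algebra. A c.p.\ map $\varphi:F\to C$ has order zero if it takes orthogonal positive elements to orthogonal elements. It is $n$-decomposable if $F=F_{0}\oplus\dots\oplus F_{n}$ with every $\varphi|_{F_{i}}$ of order zero. For separable $C$, one writes $\dr C\le n$ if the identity of $C$ is a point-norm limit of compositions $\varphi\psi$ of c.p.c.\ maps $\psi:C\to F$ and $\varphi:F\to C$, with $F$ finite-dimensional and $\varphi$ $n$-decomposable.
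\end{ndefn}

\bn\label{d-taf}
\begin{ndefn} {\rm (\cite{L1}; cf.\ \cite{W2}, 3.1)}
A simple unital $C^{*}$-algebra $A$ is tracially AF if, given a finite set $\Fh\subset A$, $\varepsilon>0$ and $0\neq a\in A_{+}$, one can find a finite-dimensional $C^{*}$-subalgebra $B\subset A$ whose unit $p$ satisfies
\begin{itemize}
\item[(i)] $\|pb-bp\|<\varepsilon$ for $b\in\Fh$,
\item[(ii)] $\dist(pbp,B)<\varepsilon$ for $b\in\Fh$,
\item[(iii)] $\be-p$ is Murray--von Neumann equivalent to a projection in $\overline{aAa}$.
\end{itemize}
\end{ndefn}

For self-adjoint $b$, both (i) and (ii) follow from the single condition $\dist(pb,B)<\varepsilon$. Indeed, put $r=\be-p$. Since $Br=0$ and $Bp=B$,
\begin{equation}\label{onesided}
\|pb-bp\|=\|rbp\|=\|pbr\|\le\dist(pb,B),\qquad \dist(pbp,B)\le\dist(pb,B).
\end{equation}

\bn\label{facts}
Apart from the elementary rules in \ref{cuntz}, the proof of the main theorem quotes four facts.
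\begin{itemize}
\item[(a)] If $\varphi:F\to C$ is c.p.\ of order zero and $h=\varphi(\be_{F})$, there is a $*$-homomorphism $\pi:F\to C^{**}$ with $\varphi(x)=h\pi(x)=\pi(x)h$ for all $x$ (see \cite{W1}, 1.2). By polynomial approximation, $f(h)\pi(F)\subset C$ for every continuous $f$ with $f(0)=0$.
\item[(b)] A hereditary subalgebra of a $C^{*}$-algebra of real rank zero has real rank zero and has an approximate unit of projections (\cite{BP}, 2.6 and 2.8).
\item[(c)] If $C$ is a hereditary subalgebra of a separable $C^{*}$-algebra $A$, then $\dr C\le\dr A$ (\cite{KW}, Proposition 3.8).
\item[(d)] $\Zh$ is simple, unital and infinite-dimensional, and $\Zh\cong\Zh^{\otimes\infty}$ (\cite{JS}).
\end{itemize}

\section{The Jiang--Su algebra and Cuntz subequivalence}

We shall measure the size of projections by Cuntz subequivalence. After recalling its basic rules, we prove the weak form of comparison that will be needed.

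\bn\label{cuntz}
For positive matrices $a,b$ over $C$, write $[a]\le[b]$ if $x_{k}^{*}bx_{k}\to a$ for some matrices $x_{k}$ over $C$. The resulting classes form an ordered semigroup with $[a]+[b]=[a\oplus b]$. One has $[a]\le[b]$ if $a\le\lambda b$ for some $\lambda>0$. Also $[a+b]\le[a]+[b]$, with equality if $ab=0$. For projections, $[p]\le[q]$ means that $p$ is Murray--von Neumann equivalent to a subprojection of $q$. (See \cite{KR}, Section 2.) Directly from the definition, inequalities persist in larger algebras, and $[a\otimes z]$ is additive and monotone as a function of $[a]$ and of $[z]$.

Let $C$ be unital and $a\in C_{+}$. Then $[\be]\le m[a]$ says precisely that some sum $\sum_{j=1}^{m}x_{j}^{*}ax_{j}$ with $x_{j}\in C$ is invertible. For fixed $m$ this is an open condition on $a\in C_{+}$. If $C$ is simple and $a\ne0$, it holds for some $m$.

Finally, like any infinite-dimensional $C^{*}$-algebra, $\Zh$ contains arbitrarily many pairwise orthogonal nonzero positive elements.

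\bn\label{comparison}
\begin{nlemma}
For every $M\ge1$ there is $N\ge1$ with the following property. If $r,e$ are positive elements of a $C^{*}$-algebra $C$ and $N[r]\le M[e]$ over $C$, then $[r]\le[e]$ over $C\otimes\Zh$.
\end{nlemma}

\begin{nproof}
Take pairwise orthogonal nonzero $z_{1},\dots,z_{M}\in\Zh_{+}$. By simplicity, $u\Zh v\neq0$ whenever $u,v\neq0$, so there is a nonzero product $y=z_{1}x_{1}z_{2}\cdots x_{M-1}z_{M}$ with $x_{j}\in\Zh$. Put $z=y^{*}y$. For each $j$ we can write $y=uz_{j}^{1/2}v$, which gives $z\le\|u\|^{2}v^{*}z_{j}v$ and $[z]\le[z_{j}]$. Hence $M[z]\le[\be_{\Zh}]$. Choose $N$ with $[\be_{\Zh}]\le N[z]$. Then
\[
[r\otimes\be_{\Zh}]\le N[r\otimes z]\le M[e\otimes z]\le[e\otimes\be_{\Zh}],
\]
as required.
\end{nproof}

\section{Homomorphisms dominated by decomposable maps}

Here we construct a finite-dimensional subalgebra which satisfies (i) and (ii) of \ref{d-taf} and takes up a definite portion of the unit.

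\bn\label{projections}
\begin{nlemma}
Let $D$ and $G$ be $C^{*}$-subalgebras of a common $C^{*}$-algebra, $D$ of real rank zero and $G$ finite-dimensional. Suppose that $g\in D_{+}$ commutes with $G$, that $g\be_{G}=g$ and that $gG\subset D$. Then there are projections $p\in\overline{gDg}$ which commute with $G$, satisfy $pG\subset D$, and make $\|pgp-g\|$ arbitrarily small.
\end{nlemma}

\begin{nproof}
Put $H=\overline{gDg}=\overline{g^{2}Dg^{2}}$. Since $Gg^{2}=g(gG)\subset gD$, we have $GH\subset H$, and hence also $HG\subset H$. Let $e^{l}_{jk}$ be matrix units for $G$, where $l$ labels the simple summands. Then $H_{l}=e^{l}_{11}He^{l}_{11}$ is a hereditary subalgebra of $D$ containing $g_{l}=ge^{l}_{11}$. By \ref{facts}(b) there are projections $q_{l}\in H_{l}$ with $q_{l}g_{l}q_{l}$ as close to $g_{l}$ as we like. Now
\[
p=\sum_{l,j}e^{l}_{j1}q_{l}e^{l}_{1j}
\]
is a projection in $H$ with $pe^{l}_{jk}=e^{l}_{j1}q_{l}e^{l}_{1k}=e^{l}_{jk}p\in H$. Moreover, $pgp-g=\sum_{l,j}e^{l}_{j1}(q_{l}g_{l}q_{l}-g_{l})e^{l}_{1j}$.
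\end{nproof}

\bn\label{domination}
For each $n\ge0$, fix pairwise orthogonal nonzero $z_{0},\dots,z_{n}\in\Zh_{+}$ and an integer $m=m(n)$ such that $[\be_{\Zh}]\le m[z_{i}]$ for all $i$. This is the meaning of $m$ from now on.

\smallskip
\begin{nprop}
Let $C$ be a unital $C^{*}$-algebra such that $C\otimes\Zh$ has real rank zero. Let $\varphi:F\to C$ be an $n$-decomposable c.p.\ map with $\varphi(\be_{F})\ge\frac12\be$. Then there is a $*$-homomorphism $\sigma:F\to C\otimes\Zh$ such that
\[
4(n+1)\varphi-\sigma\ \text{ is c.p.}\qquad\text{and}\qquad[\be]\le m[\sigma(\be_{F})].
\]
\end{nprop}

\begin{nproof}
Put $\eta=1/(4(n+1))$ and $D=C\otimes\Zh\subset C^{**}\otimes\Zh$. By \ref{facts}(a) we have $\varphi=\sum_{i=0}^{n}h_{i}\pi_{i}$, where $h_{i}=\varphi(\be_{F_{i}})$ and $\pi_{i}:F\to F_{i}\to C^{**}$ is a $*$-homomorphism whose range commutes with $h_{i}$. The elements
\[
g_{i}=(h_{i}-\eta)_{+}\otimes z_{i}\in D
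\]
are pairwise orthogonal. As $\sum_{i}(h_{i}-\eta)_{+}\ge\varphi(\be_{F})-(n+1)\eta\be\ge\frac14\be$, we get
\[
[\be]\le\sum_{i}[(h_{i}-\eta)_{+}\otimes\be_{\Zh}]\le m\sum_{i}[g_{i}]=m\Big[\sum_{i}g_{i}\Big].
\]
Apply Lemma \ref{projections} to each pair $g_{i}$, $\pi_{i}(F)$. The resulting projections $p_{i}\in\overline{g_{i}Dg_{i}}$ are pairwise orthogonal, so $\sigma=\sum_{i}p_{i}\pi_{i}$ is a $*$-homomorphism into $D$, with $\sigma(\be_{F})=\sum_{i}p_{i}$. By the openness noted in \ref{cuntz}, they can be chosen so that
\[
[\be]\le m\Big[\sum_{i}p_{i}g_{i}p_{i}\Big]\le m[\sigma(\be_{F})].
\]
The spectral projection $\chi_{i}\in C^{**}$ of $h_{i}$ for $(\eta,\infty)$ acts as a unit on $g_{i}$, so $p_{i}\le\chi_{i}\le\eta^{-1}h_{i}$. Thus $\eta^{-1}h_{i}-p_{i}$ is positive and commutes with $\pi_{i}(F)$. It follows that $\eta^{-1}\varphi-\sigma=\sum_{i}(\eta^{-1}h_{i}-p_{i})\pi_{i}$ is c.p.
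\end{nproof}

\bn\label{defect}
To turn domination into a norm estimate, let $\varphi$ be a linear map from $F$ to a unital $C^{*}$-algebra $D$. For $b\in D_{\sa}$ and $x\in F_{\sa}$ put
\begin{align*}
\Delta_{\varphi}(b,x)&=\begin{pmatrix}b&-\be\end{pmatrix}
\begin{pmatrix}\varphi(\be_{F})&\varphi(x)\\ \varphi(x)&\varphi(x^{2})\end{pmatrix}
\begin{pmatrix}b\\-\be\end{pmatrix}\\
&=b\varphi(\be_{F})b-b\varphi(x)-\varphi(x)b+\varphi(x^{2}).
\end{align*}
This is linear in $\varphi$, and it is positive when $\varphi$ is c.p. For a $*$-homomorphism $\sigma$ it equals $y^{*}y$ with $y=\sigma(\be_{F})b-\sigma(x)$. The maps of Proposition \ref{domination} therefore satisfy
\begin{equation}\label{estimate}
\|\sigma(\be_{F})b-\sigma(x)\|^{2}\le4(n+1)\|\Delta_{\varphi}(b,x)\|\qquad(b\in C_{\sa},\ x\in F_{\sa}).
\end{equation}
If $\psi:C\to F$ and $\varphi:F\to C$ are c.p.c., then $\varphi(\be_{F})\le\be$ and Kadison's inequality $\psi(b)^{2}\le\psi(b^{2})$ give
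\begin{equation}\label{small}
0\le\Delta_{\varphi}(b,\psi(b))\le b\big(b-\varphi\psi(b)\big)+\big(b-\varphi\psi(b)\big)b+\big(\varphi\psi(b^{2})-b^{2}\big).
\end{equation}

\bn\label{step}
\begin{ncor}
Let $C$ be separable and unital with $\dr C\le n$, and let $C\otimes\Zh$ have real rank zero. For every finite $\Fh\subset C_{\sa}$ and $\varepsilon>0$ there is a finite-dimensional $C^{*}$-subalgebra $B\subset C\otimes\Zh$ with $[\be]\le m[\be_{B}]$ and $\dist(\be_{B}b,B)<\varepsilon$ for $b\in\Fh$.
\end{ncor}

\begin{nproof}
Take $\psi$ and $\varphi$ as in \ref{d-dr}. If $\varphi\psi$ is close enough to the identity on $\be$ and on $b,b^{2}$ for $b\in\Fh$, then $\varphi(\be_{F})\ge\varphi\psi(\be)\ge\frac12\be$, and $4(n+1)\|\Delta_{\varphi}(b,\psi(b))\|<\varepsilon^{2}$ by (\ref{small}). Take $\sigma$ from Proposition \ref{domination}, put $B=\sigma(F)$ and use (\ref{estimate}).
\end{nproof}

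\section{The main result}

\bn\label{main}
\begin{ntheorem} {\rm (Winter, \cite{W2})}
Every separable simple unital $C^{*}$-algebra $A$ with $A\cong A\otimes\Zh$, real rank zero and $\dr A=n<\infty$ is tracially AF.
\end{ntheorem}

\bn\label{count}
Let $A$ be as in the theorem and put $A_{k}=A\otimes\Zh^{\otimes k}$. The algebras $A=A_{0}\subset A_{1}\subset\cdots$ have dense union in $A_{\infty}=A\otimes\Zh^{\otimes\infty}$. Each $A_{k}$ is isomorphic to $A$, and so is $A_{\infty}$ by \ref{facts}(d). We first iterate Corollary \ref{step}, spending one tensor factor at each step.

\smallskip
\begin{nlemma}
For every $N\ge0$, every finite $\Fh\subset A_{\sa}$ and every $\varepsilon>0$ there is a finite-dimensional $C^{*}$-subalgebra $B\subset A_{N}$ whose unit $p$ satisfies
\[
\dist(pb,B)<\varepsilon\ \text{ for }b\in\Fh\qquad\text{and}\qquad N[\be-p]\le m[p]\ \text{ over }A_{N}.
\]
\end{nlemma}

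\begin{nproof}
For $N=0$ take $B=0$. To pass from $N$ to $N+1$, choose $B$ for $N$, $\Fh$ and $\varepsilon/3$, and put $r=\be-p$. If $r=0$, keep $B$. Otherwise let $C=rA_{N}r$. By \ref{facts}(b) and (c), $C\otimes\Zh=rA_{N+1}r$ has real rank zero and $\dr C\le n$. Corollary \ref{step}, applied to $r\Fh r$, gives a finite-dimensional $B'\subset rA_{N+1}r$ whose unit $p'$ satisfies
\begin{equation}\label{next}
\dist(p'br,B')<\varepsilon/3\ \text{ for }b\in\Fh\qquad\text{and}\qquad[r]\le m[p'].
\end{equation}
We claim that $B\oplus B'$ will do. By (\ref{onesided}) we have $\|p'bp\|\le\|rbp\|<\varepsilon/3$, so $(p+p')b=pb+p'br+p'bp$ has distance less than $\varepsilon$ from $B\oplus B'$. Furthermore,
\[
(N+1)[r-p']\le N[r]+[r]\le m[p]+m[p']=m[p+p'].
\]
This completes the induction.
\end{nproof}

\begin{nproof} (of Theorem \ref{main})
We check Definition \ref{d-taf} for $A_{\infty}$. Let $\Fh$, $\varepsilon$ and $a$ be given. By \ref{facts}(b), $\overline{aA_{\infty}a}$ contains a nonzero projection; it is equivalent to a projection $e$ in some $A_{k}$. Taking real and imaginary parts, approximating and increasing $k$, we may assume that $\Fh\subset(A_{k})_{\sa}$. After renaming $A_{k}$ as $A$, we have $k=0$.

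Since $A$ is simple, $[\be]\le K[e]$ for some $K$. Let $N$ be the number which Lemma \ref{comparison} assigns to $M=mK$, and take $B\subset A_{N}$ with unit $p$ from Lemma \ref{count}. Conditions (i) and (ii) hold by (\ref{onesided}). Over $A_{N}$ we have
\[
N[\be-p]\le m[p]\le m[\be]\le mK[e].
\]
Hence $[\be-p]\le[e]$ over $A_{N}\otimes\Zh=A_{N+1}$, which gives (iii).
\end{nproof}

\section{Locally finite decomposition rank and classification}

We close by showing that a change in the induction step yields the main theorem of \cite{W3}. Recall that $A$ has locally finite decomposition rank if each finite subset of $A$ lies arbitrarily close to $C^{*}$-subalgebras of finite decomposition rank; no common bound on these ranks is assumed.

\bn\label{morefacts}
As in \cite{W3}, 3.2, we keep $n$ fixed by compressing the approximations of a single subalgebra. In place of \ref{facts}(c) we quote the following.
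\begin{itemize}
\item[(e)] Adjoining a unit does not increase the decomposition rank (\cite{KW}, Section 3).
\item[(f)] A c.p.c.\ order zero map from a finite-dimensional $C^{*}$-algebra into a quotient $E/J$ lifts to a c.p.c.\ order zero map into $E$ (\cite{KW}, Section 2). This is Loring's projectivity of cones over finite-dimensional algebras \cite{Lo}.
\end{itemize}

\bn\label{local}
\begin{ntheorem} {\rm (Winter, \cite{W3})}
Theorem \ref{main} remains true if $A$ only has locally finite decomposition rank.
\end{ntheorem}

\begin{nproof}
Reduce to $k=0$ as above. By a further approximation and (e), we may assume that the given finite set lies in a $C^{*}$-subalgebra $S\subset A$ with $\be\in S$ and $n=\dr S<\infty$. This determines $m$. It now suffices to prove Lemma \ref{count} for all finite sets $\Fh\subset S_{\sa}$, and again we use induction on $N$.

Assume the statement for $N$, and let $\Fh$ and $\varepsilon$ be given. By (\ref{small}) there are c.p.c.\ maps $\psi:S\to F$ and $\varphi:F\to S$, with $\varphi$ $n$-decomposable, such that
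\[
\varphi(\be_{F})\ge\tfrac34\be,\qquad 4(n+1)\|\Delta_{\varphi}(b,\psi(b))\|<(\varepsilon/3)^{2}\quad(b\in\Fh).
\]
As $S$ is separable, the induction hypothesis gives finite-dimensional $B_{j}\subset A_{N}$, with units $p_{j}=\be-r_{j}$, such that $N[r_{j}]\le m[p_{j}]$ and $\dist(p_{j}s,B_{j})\to0$ for all $s\in S_{\sa}$. We may assume that $\dist(p_{j}b,B_{j})<\varepsilon/3$ for all $j$ and $b\in\Fh$. If some $r_{j}$ is zero, we are done. Otherwise put $C_{j}=r_{j}A_{N}r_{j}$. By (\ref{onesided}), the map $s\mapsto(r_{j}sr_{j})_{j}$ induces a unital $*$-homomorphism
\[
\kappa:S\to\textstyle\prod_{j}C_{j}\big/\bigoplus_{j}C_{j}.
\]
Lift the $n+1$ order zero summands of $\kappa\varphi$ by (f) and add the lifts. This gives $n$-decomposable c.p.\ maps $\varphi_{j}:F\to C_{j}$. The sequences $\varphi_{j}(\be_{F})$ and $\Delta_{\varphi_{j}}(r_{j}br_{j},\psi(b))$ represent $\kappa(\varphi(\be_{F}))$ and $\kappa(\Delta_{\varphi}(b,\psi(b)))$. So, for some $j$,
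\[
\varphi_{j}(\be_{F})\ge\tfrac12r_{j},\qquad 4(n+1)\|\Delta_{\varphi_{j}}(r_{j}br_{j},\psi(b))\|<(\varepsilon/3)^{2}\quad(b\in\Fh).
\]
Apply Proposition \ref{domination}, which does not require contractivity, to $\varphi_{j}$. By (\ref{estimate}), the algebra $B'=\sigma(F)\subset r_{j}A_{N+1}r_{j}$ satisfies (\ref{next}) with $r=r_{j}$. As in \ref{count}, $B_{j}\oplus B'$ then has the required properties for $N+1$.
\end{nproof}

\bn
The algebras in Theorems \ref{main} and \ref{local} are nuclear. Lin's theorem \cite{L2} therefore gives the classification obtained in \cite{W2} and \cite{W3}: two such algebras satisfying the UCT are isomorphic if and only if their invariants $(K_{0},K_{0}^{+},[\be]_{0},K_{1})$ are isomorphic.

\begin{thebibliography}{WW}

\bibitem[BP]{BP} L.~G.~Brown and G.~K.~Pedersen, \emph{$C^{*}$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

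\bibitem[JS]{JS} X.~Jiang and H.~Su, \emph{On a simple unital projectionless $C^{*}$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem[KR]{KR} E.~Kirchberg and M.~R{\o}rdam, \emph{Non-simple purely infinite $C^{*}$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem[KW]{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85.

\bibitem[L1]{L1} H.~Lin, \emph{Tracially AF $C^{*}$-algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 693--722.

\bibitem[L2]{L2} H.~Lin, \emph{Classification of simple $C^{*}$-algebras of tracial topological rank zero}, Duke Math. J. \textbf{125} (2004), 91--119.

\bibitem[L3]{L3} H.~Lin, \emph{$C^{*}$-algebras of essentially tracially rank one}, preprint (2026), arXiv:2610.14711.

\bibitem[Lo]{Lo} T.~A.~Loring, \emph{Lifting solutions to perturbing problems in $C^{*}$-algebras}, Fields Institute Monographs \textbf{8}, Amer. Math. Soc., 1997.

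\bibitem[RR]{RR} L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for $C^{*}$-algebras}, Proc. London Math. Soc. \textbf{106} (2013), 1330--1370.

\bibitem[R]{R} M.~R{\o}rdam, \emph{The stable and the real rank of $\Zh$-absorbing $C^{*}$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem[W1]{W1} W.~Winter, \emph{On topologically finite-dimensional simple $C^{*}$-algebras}, Math. Ann. \textbf{332} (2005), 843--878.

\bibitem[W2]{W2} W.~Winter, \emph{On the classification of simple $\Zh$-stable $C^{*}$-algebras with real rank zero and finite decomposition rank}, J. London Math. Soc. \textbf{74} (2006), 167--183; arXiv:math/0502181.

\bibitem[W3]{W3} W.~Winter, \emph{Simple $C^{*}$-algebras with locally finite decomposition rank}, J. Funct. Anal. \textbf{243} (2007), 394--425; arXiv:math/0602617.

\bibitem[W4]{W4} W.~Winter, \emph{Decomposition rank and $\Zh$-stability}, Invent. Math. \textbf{179} (2010), 229--301.

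\end{thebibliography}

\end{document}
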